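\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{{\mathbf R}}
\newcommand{\sdist}{{\mathcal S'}}
\newcommand{\hlm}{{\mathcal M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hardy-Sobolev functions: a short proof]
{A short proof of the pointwise characterization of Hardy-Sobolev functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Koskela and Saksman proved that, for $n/(n+1)<p\leq 1$, the gradient of $f$
lies in the Hardy space $H^p(\real^n)$ exactly when
$$
|f(x)-f(y)|\leq |x-y|(g(x)+g(y))
$$
outside a null set for some $g\in L^p(\real^n)$. We give a short proof of this
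theorem. The Sobolev-Poincar\'e inequality on which it rests is obtained by
comparing each point with just one other point, with no chains and no
iteration. The other implication, local integrability included, comes from the
fundamental theorem of calculus in the upper half-space.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

For $p\leq 1$, membership in the real Hardy space $H^p(\real^n)$ of Fefferman
and Stein \cite{FS} depends on cancellation as well as on size. Gradients,
however, come with some cancellation built in. One may therefore hope to
recognize the elements of the Hardy-Sobolev space $\dot H^{1,p}(\real^n)$,
that is, the distributions with first derivatives in $H^p(\real^n)$, from the
size of their oscillation alone.

Strichartz \cite{Str} did this by means of a square function of second
differences, and Miyachi \cite{Mi} by means of maximal functions of the kind
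studied by Calder\'on and by DeVore and Sharpley \cite{DS}. For $p>1$,
Haj\l asz \cite{H1} described the Sobolev spaces by an inequality that involves
only two values of the function. Koskela and Saksman \cite[Theorem 1]{KS}
discovered that the same inequality describes the Hardy-Sobolev spaces, and it
is their theorem that we reprove here.

\begin{theorem}[Koskela and Saksman]\label{th:main}
Let $n\geq 1$, $\frac{n}{n+1}<p\leq 1$ and $f\in\sdist(\real^n)$. Then
$f\in\dot H^{1,p}(\real^n)$ if and only if $f\in L^1_{loc}(\real^n)$ and
\begin{equation}\label{eq:H}
|f(x)-f(y)|\leq |x-y|(g(x)+g(y))\quad\mbox{for all } x,y\notin E,
\end{equation}
for some non-negative $g\in L^p(\real^n)$ and some null set $E$. Furthermore,
$\|f\|_{\dot H^{1,p}}$ is comparable to the infimum of $\|g\|_p$ over all
such $g$.
\end{theorem}

Related characterizations were later given by Koskela, Yang and Zhou
\cite{KYZ} through grand Littlewood-Paley functions, and by Badr and Dafni
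\cite{BD} through atoms on manifolds.

The obstacle in passing from \eqref{eq:H} to $\dot H^{1,p}$ is that one needs to
bound the mean oscillation of $f$ by an $L^q$-mean of $g$ with $q<p\leq 1$, and
averaging \eqref{eq:H} does not give this. In \cite{KS} the bound is quoted
from the embedding theorem of Haj\l asz \cite[Theorem 8.7]{H2}. The proof of
that theorem, which is written out in detail in \cite{AGH} (see also
\cite{ADH}), joins a point to a fixed level set of $g$ by a chain that descends
through the sets $\{g\leq 2^k\}$. One then sums along the chain and over the
levels. An approach through rearrangements is developed by Mart\'\i n
\cite{Ma}. There a comparison of $f(x)$ with an average over one ball yields an
oscillation inequality at each scale, and embeddings are deduced from this
family of inequalities.

Our main observation is that one step is enough. Like Haj\l asz, we use a
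volume count to find a good point $y$ near $x$, but we ask $y$ to be good for
the sum $|f|+g^q$, and not only for $g$. Then $f(y)$ is already controlled by
the mean of $|f|$. This is the very quantity to be estimated, but homogeneity
allows us to normalize it to be one. The resulting proof of
Proposition~\ref{pr:poincare} takes a few lines, reaches the critical exponent
$q=n/(n+1)$, and gives an absolute constant. We have not seen this argument
elsewhere. The device of letting the radius depend on the point, so that two
terms balance, goes back to Hedberg \cite{He}.

For the other implication, Koskela and Saksman solve a divergence equation in
$C_0^\infty$, sum a dyadic telescoping series, and apply the grand maximal
function theorem. Local integrability needs a separate argument. We instead
extend $f$ to the upper half-space by mollifying it twice, and integrate the
gradient of the extension along three segments. That a nontangential bound for
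a gradient gives \eqref{eq:H} on the boundary is well known for solutions of
elliptic equations; see Kenig and Pipher \cite{KP} and Gallegos, Mourgoglou and
Tolsa \cite{GMT}. The double mollification is borrowed from the construction of
local reproducing formulas, as in Rychkov \cite{Ry}.

Section~\ref{se:proof} contains the complete proof. It quotes two textbook
results: the Hardy-Littlewood maximal theorem, and the equivalence of the
radial and nontangential definitions of $H^p$. A reader who starts from the
nontangential definition needs only the first. Section~\ref{se:remarks}
consists of three remarks that play no part in the proof.

\section{Definitions, two estimates and the proof of
Theorem \ref{th:main}}\label{se:proof}

Throughout,
$$
q:=\frac{n}{n+1}\in[1/2,1).
$$
We write $\fint_B$ for the mean over $B$ and $\hlm$ for the Hardy-Littlewood
maximal operator, which is bounded on $L^s(\real^n)$ for $s>1$. Whenever
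\eqref{eq:H} is assumed, we enlarge $E$ so that $f$ and $g$ are finite outside
it.

Let $\psi$ be a fixed smooth function that vanishes outside the unit ball and
has integral one, and put $\psi_t(x)=t^{-n}\psi(x/t)$. The radial and
nontangential maximal functions of $F\in\sdist(\real^n)$ are
$$
\hlm_\psi F(x):=\sup_{t>0}|F*\psi_t(x)|,\qquad
\hlm^*_\psi F(x):=\sup_{t>0}\ \sup_{|y-x|<2t}|F*\psi_t(y)|.
$$
Either of them may be used to define $H^p(\real^n)$, since for $0<p<\infty$ and
all $F\in\sdist(\real^n)$
\begin{equation}\label{eq:FS}
\|F\|_{H^p}:=\|\hlm_\psi F\|_p\leq\|\hlm^*_\psi F\|_p\leq C\|\hlm_\psi F\|_p ;
\end{equation}
see \cite[Theorem 11]{FS} or \cite[Theorem 2.1.4]{Gr}. In this section $C$
denotes constants that depend only on $n$, $p$ and $\psi$.

\begin{definition}
The space $\dot H^{1,p}(\real^n)$ consists of those $f\in\sdist(\real^n)$,
taken modulo constants, for which
$\|f\|_{\dot H^{1,p}}:=\sum_{j=1}^n\|D_jf\|_{H^p}$ is finite.
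\end{definition}

The first estimate is the Sobolev-Poincar\'e inequality. Its proof relies only
on the fact that an integrable function cannot exceed its mean almost
everywhere. The same fact shows that a point $z$ as in the statement always
exists.

\begin{proposition}\label{pr:poincare}
Let $B\subset\real^n$ be a ball. Suppose that $f\in L^1(B)$ and a measurable
$g\geq 0$ satisfy \eqref{eq:H} in $B$, and that
$b:=(\fint_Bg^q)^{1/q}<\infty$. If $z\in B\setminus E$ and $g(z)\leq b$, then
$$
\fint_B|f-f(z)|\leq 64\,b\,\diam B .
$$
\end{proposition}

\begin{proof}
After scaling and subtracting a constant, $\diam B=1$ and $f(z)=0$. If
$\fint_B|f|\leq b$, there is nothing to prove. Otherwise we divide $f$ and $g$
by $\fint_B|f|$, so that
\begin{equation}\label{eq:norm}
\fint_B|f|=1\quad\mbox{and}\quad \fint_Bg^q=b^q<1 .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
|f(x)|\leq b+7g(x)^q\quad\mbox{for all } x\in B\setminus E.
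\end{equation}
Averaging this over $B$ gives $1\leq b+7b^q\leq 8b^q$, and hence $1\leq 64b$,
as required.

To prove \eqref{eq:claim}, put $\lambda=g(x)$. If $\lambda\leq 1$, comparison
with $z$ gives $|f(x)|\leq b+\lambda\leq b+\lambda^q$. If $\lambda>1$, take a
ball $B'$ of diameter $\lambda^{q-1}$ with $x\in B'\subset B$. Since
$n(q-1)=-q$, we have $|B'|=\lambda^{-q}|B|$. By \eqref{eq:norm}, the mean of
$|f|+g^q$ over $B'$ is therefore at most $2\lambda^q$, and so there is
$y\in B'\setminus E$ with
$$
|f(y)|+g(y)^q\leq 2\lambda^q .
$$
In particular $g(y)\leq 2^{1/q}\lambda\leq 4\lambda$, and comparison with $y$
gives
\[
|f(x)|\leq |f(y)|+|x-y|(g(x)+g(y))
\leq 2\lambda^q+\lambda^{q-1}\cdot 5\lambda=7\lambda^q. \qedhere
\]
\end{proof}

The second estimate provides an explicit function $g$ for \eqref{eq:H}.

\begin{proposition}\label{pr:pointwise}
Let $q<p\leq 1$ and $f\in\sdist(\real^n)$, and suppose that
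$h:=\sum_{j=1}^n\hlm^*_\psi(D_jf)$ belongs to $L^p(\real^n)$. Then $f$ is
locally integrable and satisfies \eqref{eq:H} with $g=Ch$.
\end{proposition}

\begin{proof}
The function $u(y,t):=f*\psi_t*\psi_t(y)$ is smooth for $t>0$, and
$u(\cdot,t)\to f$ in the sense of distributions as $t\to0$. Put
$\psi^j(x)=x_j\psi(x)$. Differentiation shows that
$\partial_t\psi_t=-\sum_jD_j(\psi^j_t)$, whence
$$
D_ju=(D_jf*\psi_t)*\psi_t,\qquad
\partial_tu=-2\sum_{j=1}^n(D_jf*\psi_t)*\psi^j_t .
$$
The kernels $\psi_t$ and $\psi^j_t$ vanish outside $B(0,t)$, and their
$L^1$-norms do not depend on $t$. Thus
\begin{equation}\label{eq:cone}
|\nabla_yu(y,t)|+|\partial_tu(y,t)|\leq Ch(x)
\quad\mbox{whenever } |y-x|\leq t .
\end{equation}

Averaging the $p$th power of \eqref{eq:cone} over $x\in B(y,t)$ gives
$|\partial_tu(y,t)|\leq Ct^{-n/p}\|h\|_p$. Together with the case $x=y$ of
\eqref{eq:cone}, this yields
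$$
|\partial_tu(y,t)|\leq C\,h(y)^p\,\big(t^{-n/p}\|h\|_p\big)^{1-p}.
$$
The right hand side is integrable over $\real^n\times(0,1)$, because $p>q$
means that $n(1-p)/p<1$. Hence
$u(\cdot,t)=u(\cdot,1)-\int_t^1\partial_su(\cdot,s)\,ds$ converges in
$L^1_{loc}$ and almost everywhere as $t\to0$. It follows that
$f\in L^1_{loc}$, and that $u(x,t)\to f(x)$ for all $x$ outside a null set $E$.

Now let $x,y\notin E$ and $r=|x-y|>0$. We integrate \eqref{eq:cone} along the
three segments that join $(x,0)$, $(x,r)$, $(y,r)$ and $(y,0)$, and obtain
\begin{align*}
|f(x)-f(y)|&\leq|f(x)-u(x,r)|+|u(x,r)-u(y,r)|+|u(y,r)-f(y)|\\
&\leq Crh(x)+Crh(x)+Crh(y). \qedhere
\end{align*}
\end{proof}

It remains to put the two estimates together. The passage from the Poincar\'e
inequality to the maximal function below is the one used in \cite{KS}.

\begin{proof}[Proof of Theorem \ref{th:main}]
If $f\in\dot H^{1,p}(\real^n)$, then Proposition~\ref{pr:pointwise} and
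\eqref{eq:FS} show that $f$ is locally integrable and satisfies \eqref{eq:H}
with $\|g\|_p\leq C\|f\|_{\dot H^{1,p}}$.

Conversely, let $f\in L^1_{loc}$ satisfy \eqref{eq:H} with
$g\in L^p\subset L^q_{loc}$. Let $|y-x|<2t$, and apply
Proposition~\ref{pr:poincare} in $B=B(x,3t)$. Since $D_j\psi$ has integral
zero,
\begin{align*}
|D_jf*\psi_t(y)|
&=t^{-n-1}\Big|\int_B(f(w)-f(z))\,(D_j\psi)\Big(\frac{y-w}{t}\Big)\,dw\Big|\\
&\leq \frac Ct\fint_B|f-f(z)|\leq C\Big(\fint_Bg^q\Big)^{1/q}.
\end{align*}
Therefore $\hlm^*_\psi(D_jf)\leq C(\hlm(g^q))^{1/q}$. As $p/q>1$, the maximal
theorem gives
$$
\|D_jf\|_{H^p}\leq\|\hlm^*_\psi(D_jf)\|_p
\leq C\|\hlm(g^q)\|_{p/q}^{1/q}\leq C\|g\|_p .
$$
Summing over $j$ and taking the infimum over $g$ completes the proof.
\end{proof}

\section{Measurable functions and other exponents}\label{se:remarks}

\begin{remark}\label{re:measurable}
Proposition~\ref{pr:poincare} remains true if $f$ is merely measurable and
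finite almost everywhere. Indeed, it applies to $\min(|f-f(z)|,k)$ with the
same $g$ and $z$, and we may let $k\to\infty$. Suppose that such an $f$
satisfies \eqref{eq:H} on $\real^n$ with $g\in L^p$, $p\geq q$. Fix
$z\notin E$ and use $\max(g,g(z))$ in place of $g$ on the balls $B(z,R)$. This
gives $\int_{B(z,R)}|f|=O(R^{n+1})$ as $R\to\infty$. Thus \eqref{eq:H} by itself
forces $f$ to be a locally integrable tempered distribution.
\end{remark}

\begin{remark}
The same single step proves Haj\l asz's inequality on Euclidean balls for
every $0<s<n$. Namely, if $s^*=ns/(n-s)$, $b=(\fint_Bg^s)^{1/s}<\infty$ and
$z\in B\setminus E$ satisfies $g(z)\leq b$, then
$$
\Big(\fint_B|f-f(z)|^{s^*}\Big)^{1/s^*}\leq C(n,s)\,b\,\diam B .
$$
To see this, truncate as in Remark~\ref{re:measurable} and normalize so that
$\diam B=1$, $f(z)=0$ and $\fint_B|f|^{s^*}=1>b$. Note that $s/s^*=1-s/n$. If
$\lambda=g(x)\leq1$, then $|f(x)|\leq b^{s/s^*}+\lambda^{s/s^*}$. If
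$\lambda>1$, a ball $B'$ of diameter $\lambda^{-s/n}$ with $x\in B'\subset B$
contains a point $y\notin E$ with $|f(y)|^{s^*}+g(y)^s\leq2\lambda^s$, so that
$|f(x)|\leq C\lambda^{s/s^*}$. Hence $|f|^{s^*}\leq C(b^s+g^s)$ almost
everywhere in $B$, and averaging gives $1\leq Cb^s$.
\end{remark}

\begin{remark}
The case $p=q$ of Theorem~\ref{th:main} is left undecided at the end of
\cite[Section 2]{KS}. It fails because of the familiar moment condition in
$H^q$. Take $f\in C_0^\infty(\real^n)$ with $\int f=1$. Then \eqref{eq:H} holds
with $g=\|\nabla f\|_\infty\chi_{\supp f}\in L^q$. On the other hand,
$$
t^{n+1}(D_1f*\psi_t)(tw)=\int f(y)\,(D_1\psi)(w-y/t)\,dy\to D_1\psi(w)
$$
uniformly in $w$ as $t\to\infty$. Choose $w_0\neq0$ with $D_1\psi(w_0)\neq0$.
Taking $t=|x|/|w_0|$, we find $c>0$ such that
$\hlm_\psi(D_1f)(x)\geq c|x|^{-n-1}$ for all large $x$ in an open cone around
$w_0$. Since $(n+1)q=n$, it follows that $D_1f\notin H^q(\real^n)$.
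\end{remark}

\end{document}
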